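\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbf R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ac}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tops}{\operatorname{top}_s}

\title{Wasserstein approximation of measures via sparse dictionaries:\\ sharp sample complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
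Dictionary learning approximates a distribution, in Wasserstein distance, by a measure whose points are sparse combinations of a few learned atoms. We determine, up to logarithmic factors, how many samples make the empirical approximation error uniformly reliable over all dictionaries. With $k$ atoms and $s$-sparse codes, accuracy $\eps$ takes $k/\eps^2$ samples for orthonormal atoms, $ks/\eps^2$ for well-conditioned atoms, and $ks^2/\eps^2$ for arbitrary atoms. The upper bounds hold in every dimension and for every distribution on the unit ball. The lower bounds hold once the dimension is at least $k$ and $s$ is at most a small multiple of $k$. For square dictionaries in $\RR^d$ at linear sparsity, the three answers are $d$, $d^2$ and $d^3$, whereas counting parameters suggests $d^2$ throughout. The proofs use a multilevel sketch of an orthogonal frame, a nearly orthogonal dictionary that runs a probabilistically checkable proof, and a linear-algebraic form of bit extraction.
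\end{abstract}

\section{Introduction}

Many unsupervised methods replace a distribution by a nearby one with simple support. D\'iaz, Garc\'ia Trillos, L\'opez-Casta\~no and Yang \cite{DGLY} study the case in which that support is the union of the axes of an unknown orthogonal frame. Under margin and curvature assumptions, they estimate the frame at the rate $\widetilde O(\sqrt{d^7/n})$ in a Gaussian mixture model. They do not expect this dependence on the dimension to be optimal, and they name higher sparsity and unions of orthogonal subspaces as more general models. Behind these points lies a basic question about dictionary learning: how does the amount of data it needs depend on the size of the dictionary, the sparsity and the dimension?

\paragraph{The problem} A dictionary is a matrix $D\in\RR^{d\times k}$, whose columns are called atoms. For a sparsity level $s\le k$, a probability measure $\mu$, and independent samples $x_1,\dots,x_n\sim\mu$, put
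\[
\ell(x,D):=\min_{\|z\|_0\le s}\|x-Dz\|^2,\qquad \Ec(D):=\EE_{x\sim\mu}\,\ell(x,D),\qquad \Ec_n(D):=\frac1n\sum_{i=1}^n\ell(x_i,D).
\]
Moving each point to its nearest sparse combination shows that $\Ec(D)$ is the least value of $W_2^2(\mu,\nu)$ over measures $\nu$ supported on $\{Dz:\|z\|_0\le s\}$. The empirical version is the K-SVD objective \cite{AEB}. The setting of \cite{DGLY} is $s=1$ with $D$ square and orthogonal. For a class $\Dc$ of dictionaries, we study
\[
\Delta_n(\Dc):=\sup_\mu\ \EE\sup_{D\in\Dc}|\Ec(D)-\Ec_n(D)|,
\]
where $\mu$ ranges over all probability measures on the unit ball $\BB\subset\RR^d$.

\paragraph{Motivation} The objective is nonconvex, and practical solvers offer little control over which dictionary they return. The quantity $\Delta_n$ certifies the training error of whatever they return. It also bounds the expected excess risk of an empirical minimizer by $2\Delta_n$. This is the notion of sample complexity used in \cite{MP,VMB,GJBKS}. For square dictionaries those works require about $d^2$ samples, and their bounds for $s$-sparse codes assume that the atoms are well conditioned.

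\paragraph{The challenge} An orthogonal frame has about $d^2/2$ parameters. The loss reads $s$ coordinates of the rotated point, so standard arguments approximate every atom to accuracy $\eps/\sqrt s$, which costs a factor $s$ in samples. Without orthogonality, the loss is the value of a combinatorial search over supports, and it is unclear how much information this search can extract from the atoms. Without conditioning, the loss is not even continuous in $D$.

\paragraph{Statistical complexity} Our main result shows that these three situations have different rates.

\begin{theorem}[Informal version of Theorems~\ref{thm:orth}--\ref{thm:arb}]
Let $d\ge k\ge Cs$. Up to logarithmic factors, $\Delta_n(\Dc)$ is the minimum of $1$ and
\[
\sqrt{\frac kn}\ \ \text{for orthonormal atoms},\quad \sqrt{\frac{ks}n}\ \ \text{for well-conditioned atoms},\quad \sqrt{\frac{ks^2}n}\ \ \text{for arbitrary atoms}.
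\]
The upper bounds hold for all $d$, $k$ and $s$.
\end{theorem}

We highlight three consequences. First, an orthogonal frame generalizes from $\widetilde O(d)$ samples at every sparsity level, and so does a union of orthogonal subspaces. Second, this depends on exact orthogonality. The factor $s$ appears as soon as the singular values may deviate from $1$ by any fixed amount. Third, the conditioning assumptions in the literature cannot be removed. At linear sparsity, a square dictionary can fit order $d^3$ samples perfectly and still have constant population error.

\paragraph{A recovery guarantee} The orthogonal bound also yields frame recovery. In a noisy Bernoulli--Gaussian model at linear sparsity, the empirical minimizer finds all but a small fraction of the atoms from $\widetilde O(d)$ samples (Corollary~\ref{cor:recovery}).

Several questions are not settled here. We do not optimize the logarithms or give an efficient algorithm. For the two non-orthogonal classes, our sharp lower bounds concern $\Delta_n$, so a regularized estimator might need fewer samples.

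\paragraph{Outline} After a review of earlier work, Section~\ref{sec:prelim} records two standard tools and Section~\ref{sec:classes} defines the dictionary classes. Section~\ref{sec:main} states the results and Section~\ref{sec:analysis} proves them. Routine arguments are in the appendix.

\subsection{Related work}

\paragraph{Generalization in dictionary learning} Maurer and Pontil \cite{MP} give dimension-free bounds of order $k/\sqrt n$ for coding schemes with bounded codes. Vainsencher, Mannor and Bruckstein \cite{VMB} and Gribonval et al.\ \cite{GJBKS} obtain bounds of order $\sqrt{dk\log n/n}$. For $s$-sparse codes they assume incoherence or a restricted isometry property. For orthonormal atoms, the contraction inequality of Foster and Rakhlin \cite{FR} leads to $\widetilde O(\sqrt{ks/n})$. To our knowledge, neither a rate free of $s$ nor lower bounds growing with $s$ were known.

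\paragraph{Clustering and random projections} The case $s=1$ resembles $k$-means, where Fefferman, Mitter and Narayanan \cite{FMN} reached $\widetilde O(\sqrt{k/n})$ using random projections. Bucarelli et al.\ \cite{BLST} treat unions of arbitrary subspaces, of which a dictionary generates $\binom ks$. Sketches for sparse dictionary learning appear in \cite{DDWY}. Our two non-orthogonal upper bounds combine such projections with classical counting. The main new ingredients of this paper are the orthogonal upper bound and the two non-orthogonal lower bounds.

\paragraph{Origins of the techniques} Our sketch joins Maurey-type covers of linear classes \cite{Zhang} with multilevel sampling \cite{Giles} and the median trick \cite{AMS}. Probabilistically checkable proofs underlie hardness results for sparse regression \cite{FKT}; we use them for a statistical lower bound. The exponent $ks^2$ parallels Alon's count of real matroids \cite{Alon}. The construction attaining it is in the spirit of bit extraction for neural networks \cite{BHLM}.

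\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} The letters $c,C$ denote positive absolute constants that may change from line to line, and $n\ge2$ throughout. The vector $z_S$ agrees with $z$ on $S$ and vanishes elsewhere. For a nonnegative vector $g$, the sum of its $s$ largest entries is
\begin{equation}\label{eq:top}
\tops(g)=\min_{t\ge0}\Big\{st+\sum_j(g_j-t)_+\Big\},
\end{equation}
and the minimum is attained at the $s$-th largest entry.

\paragraph{Upper bounds by covering} Symmetrization and the truncated Dudley integral \cite[Lemma~A.3]{SST} give the following.

\begin{lemma}\label{lem:chain}
Let $A\ge1$. Suppose that for all $x_1,\dots,x_n\in\BB$ and $\eps\in[n^{-1/2},1/4]$, the vectors $(\ell(x_i,D))_{i\le n}$, $D\in\Dc$, are covered by $\exp(A/\eps^2)$ balls of radius $4\eps$ in $\ell_\infty$. Then $\Delta_n(\Dc)\le C\sqrt{A/n}\,\log n$.
\end{lemma}

\paragraph{Lower bounds by shattering} The class $\Dc$ \emph{shatters} $x_1,\dots,x_N\in\BB$ with margin $\gamma$ if there are levels $t_i$ with the following property. For every $\sigma\in\{0,1\}^N$, some $D_\sigma\in\Dc$ has $\ell(x_i,D_\sigma)\le t_i$ when $\sigma_i=1$ and $\ell(x_i,D_\sigma)\ge t_i+\gamma$ when $\sigma_i=0$. The next lemma is proved in Appendix~\ref{app:aux}.

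\begin{lemma}\label{lem:shatter}
If $\Dc$ shatters $N\ge2$ points with margin $\gamma$, then $\Delta_n(\Dc)\ge\frac\gamma8\min\{1,\sqrt{N/n}\}$.
\end{lemma}

\section{Assumptions}\label{sec:classes}

We ask nothing of $\mu$ beyond a normalization.

\begin{assumption}[Bounded data]
The measure $\mu$ is supported on $\BB$.
\end{assumption}

\begin{definition}[Dictionary classes]
Let $\Ac:=\RR^{d\times k}$, and let $\Oc\subset\Ac$ be the matrices with orthonormal columns. Let $\Wc$ be the matrices whose columns have norm at most $2$ and which satisfy $\|Dz\|\ge\|z\|/2$ for all $s$-sparse $z$. For $0<\eta\le1/2$, let $\Wc_\eta$ be the matrices whose $k$ singular values all lie in $[1-\eta,1+\eta]$.
\end{definition}

Thus $\Oc\subset\Wc_\eta\subset\Wc\subset\Ac$. The loss is unchanged when atoms are rescaled.

We also treat unions of orthogonal subspaces. Split the columns of $U\in\Oc$ into $m=k/r$ blocks of size $r$, with projectors $P_1,\dots,P_m$, and allow $s\le m$ active blocks. The \emph{block loss} is
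\begin{equation}\label{eq:block}
\|x\|^2-\tops\big(\|P_1x\|^2,\dots,\|P_mx\|^2\big).
\end{equation}
For $r=1$ it equals $\ell(x,U)$.

\begin{example}[Noisy Bernoulli--Gaussian model]\label{ex:bg}
Fix $\theta\in(0,1)$ and $\tau>0$. Let $\xi\in\RR^d$ have independent coordinates, each with law $\theta N(0,1+\tau^2)+(1-\theta)N(0,\tau^2)$. For an orthogonal matrix $U^\star$, let $\mu$ be the law of $U^\star\xi/\|\xi\|$.
\end{example}

\section{Main results}\label{sec:main}

\paragraph{Orthogonal frames} The first theorem has no dependence on the sparsity.

\begin{theorem}[Orthonormal atoms]\label{thm:orth}
For all $d\ge k\ge s$,
\[
\Delta_n(\Oc)\le C\sqrt{k/n}\,\log^3n .
\]
The same bound holds for the block loss, with $\log^5n$ in place of $\log^3 n$. If $k\ge8s$, then $\Delta_n(\Oc)\ge c\min\{1,\sqrt{k/n}\}$. If $d\ge2k$, then for every estimator $\widehat D\in\Ac$ there is a $\mu$ with
\[
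\EE\,\Ec(\widehat D)-\min_{U\in\Oc}\Ec(U)\ge c\min\{1,\sqrt{k/n}\}.
\]
\end{theorem}

\begin{corollary}[Frame recovery]\label{cor:recovery}
In Example~\ref{ex:bg}, fix $\alpha\in(0,1)$, and take $k=d$ and $s=\lceil\alpha d\rceil$. If $\widehat U$ minimizes $\Ec_n$ over $\Oc$, then
\[
\EE\ \frac1d\sum_{i=1}^d\Big(1-\max_a\langle\widehat u_i,u_a^\star\rangle^2\Big)\le C(\theta,\tau,\alpha)\Big(\sqrt{d/n}\,\log^3n+d^{-1/2}\Big).
\]
\end{corollary}

\paragraph{Beyond orthogonality} Each of the next two classes costs one more factor of $s$.

\begin{theorem}[Well-conditioned atoms]\label{thm:well}
For all $d,k,s$, we have $\Delta_n(\Wc)\le C\sqrt{ks/n}\,\log^2n$. If $d\ge k\ge Cs$, then for every $\eta\in(0,1/2]$,
\[
\Delta_n(\Wc_\eta)\ge\frac{c\,\eta^2}{\log^C(2s)}\min\{1,\sqrt{ks/n}\}.
\]
\end{theorem}

\begin{theorem}[Arbitrary atoms]\label{thm:arb}
For all $d,k,s$, we have $\Delta_n(\Ac)\le C\sqrt{ks^2/n}\,\log^2n$. If $d\ge k\ge8s$, then
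\[
\Delta_n(\Ac)\ge c\min\{1,\sqrt{ks^2/n}\}.
\]
If also $s\ge5$, there is a $\mu$ supported on $4$-sparse vectors, with $\min_{\Ac}\Ec=0$, such that for every sample of size $n\le ks^2/28$ some dictionary has $\Ec_n=0$ and $\Ec\ge1/10$.
\end{theorem}

By the bounded differences inequality, each upper bound also holds with probability $1-\beta$ after adding $\sqrt{\log(1/\beta)/(2n)}$.

\section{Analysis}\label{sec:analysis}

The upper bounds are trivial when $k>n$, so in proving them we assume $k\le n$. We also fix $x_1,\dots,x_n\in\BB$ and $\eps\in[n^{-1/2},1/4]$.

\subsection{Orthogonal frames}

The idea is to describe all atoms coarsely, a random subset more finely, and a still smaller subset more finely again. Bessel's inequality makes every level contribute equally to the variance and to the description length.

\subsubsection{A multilevel sketch}

For $\Gc\subset[0,1]^n$, let $N(\Gc,\delta)$ be the least size of a set containing, for each $g\in\Gc$, a vector $\hat g$ with $|g_i-\hat g_i|\le\delta\sqrt{g_i}$ for all $i$. Let $\Gc_r$ be the set of vectors $(\|Px_i\|^2)_{i\le n}$, where $P$ is an orthogonal projector of rank $r$.

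\begin{lemma}[One atom]\label{lem:atom}
For $\delta\in(0,1]$, we have $\log N(\Gc_1,\delta)\le16\,\delta^{-2}\log(2n+1)$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\zeta=\delta/4$. Start from $v=0$. While some $i$ has $|\langle u-v,x_i\rangle|>\zeta$, add $\zeta\operatorname{sign}\langle u-v,x_i\rangle\,x_i$ to $v$. Each step lowers $\|u-v\|^2$ by at least $\zeta^2$. Hence the process stops within $\zeta^{-2}$ steps, at one of at most $(2n+1)^{\zeta^{-2}}$ vectors.

Put $y_i=|\langle u,x_i\rangle|$ and $a_i=(|\langle v,x_i\rangle|-\zeta)_+$. Then $y_i-2\zeta\le a_i\le y_i$, so $0\le y_i^2-a_i^2\le4\zeta y_i=\delta y_i$.
\end{proof}

\begin{lemma}[Many atoms]\label{lem:multi}
Let $\Psi$ be a finite set of $1$-Lipschitz functions on $\RR$ that vanish at $0$. Let $m\ge1$, $\delta\in(0,1]$ and $L=\lceil\log_2(2\sqrt m/\delta)\rceil$. Suppose that $\log N(\Gc,2^{-l})\le B4^l$ for $1\le l\le L$. Then there is a set $\mathcal H\subset\RR^{\Psi\times[n]}$ with
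\[
\log|\mathcal H|\le CBm\,\delta^{-2}L^2\log(2n|\Psi|)
\]
such that, for all $g^1,\dots,g^m\in\Gc$, some $h\in\mathcal H$ satisfies
\[
\Big|h(\psi,i)-\sum_{j}\psi(g^j_i)\Big|\le\delta\Big(\sum_jg_i^j\Big)^{1/2}\qquad\text{for all }\psi\in\Psi\text{ and }i\le n.
\]
\end{lemma}

\begin{proof}
Fix an optimal approximating set at each scale $2^{-l}$. Let $\hat g^{j,l}$ be the approximant of $g^j$ at that scale, and put $\hat g^{j,0}=0$. Since $g^j_i\le1$, the bound $|g_i^j-\hat g_i^{j,l}|\le2^{-l}(g_i^j)^{1/2}$ holds for $l=0$ as well. Fix $(\psi,i)$, and write $w=\sum_jg_i^j$ and
\[
\Delta_{jl}=\psi(\hat g_i^{j,l})-\psi(\hat g_i^{j,l-1}),\qquad\text{so that}\qquad|\Delta_{jl}|\le3\cdot2^{-l}(g_i^j)^{1/2}.
\]
By telescoping and Cauchy--Schwarz, $\sum_{j,l}\Delta_{jl}$ is within $2^{-L}\sqrt{mw}\le\frac\delta2\sqrt w$ of $\sum_j\psi(g_i^j)$.

\emph{Sampling.} At level $l$, draw $m_l=\lceil144Lm4^{-l}\delta^{-2}\rceil$ independent uniform indices $J_{l,a}\in[m]$, the same for all $(\psi,i)$. The estimator
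\[
Z=\sum_{l=1}^L\frac m{m_l}\sum_{a=1}^{m_l}\Delta_{J_{l,a},\,l}
\]
has mean $\sum_{j,l}\Delta_{jl}$ and variance at most $\sum_l(m/m_l)\,9\cdot4^{-l}w\le\delta^2w/16$. So it misses its mean by more than $\frac\delta2\sqrt w$ with probability at most $1/4$.

Let $R$ be the least odd integer exceeding $8\log(n|\Psi|)$, and let $h(\psi,i)$ be the median of $R$ independent copies of $Z$. By Hoeffding's inequality, each entry of $h$ fails with probability at most $e^{-R/8}<1/(n|\Psi|)$. Hence some outcome is accurate for all $(\psi,i)$ at once.

\emph{Counting.} The array $h$ is determined by the sampled pairs $(\hat g^{J,l},\hat g^{J,l-1})$. The logarithm of the number of possible lists of pairs is at most $2RB\sum_lm_l4^l$. Since $4^L\le16m\delta^{-2}$, this is at most $CRBL^2m\delta^{-2}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:orth}}

\emph{Upper bound.} Apply Lemma~\ref{lem:multi} to $\Gc_r$ with $m=k/r$, $\delta=\eps$, and
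\[
\Psi=\{(\,\cdot-t)_+:\ t\in(\eps/m)\mathbb Z\cap[0,1]\}.
\]
Here $L$ and $\log|\Psi|$ are $O(\log n)$, and all scales satisfy $2^{-l}\ge1/(4n)$. For $r=1$, Lemma~\ref{lem:atom} allows $B=C\log n$. For general $r$, first apply Lemma~\ref{lem:multi} to $\Gc_1$, with $r$ summands and the identity as the only function. This allows $B=Cr\log^4n$.

For $U\in\Oc$, set $g_i^j=\|P_jx_i\|^2$. Orthogonality gives $\sum_jg_i^j\le1$, so some $h\in\mathcal H$ approximates every sum $\sum_j(g_i^j-t)_+$ within $\eps$. The expression minimized in \eqref{eq:top} is $m$-Lipschitz in $t$ and has a minimizer in $[0,1]$. Therefore $h$ determines the loss \eqref{eq:block} at every $x_i$ within $2\eps$. Lemma~\ref{lem:chain} applies with $A=Ck\log^4n$ when $r=1$, and with $A=Ck\log^7n$ in general.

\emph{Lower bound.} Take the points $e_1,\dots,e_N$ with $N=\lfloor k/2\rfloor$. Given $\sigma$, let $T=[k]\setminus\{i\le N:\sigma_i=1\}$, so that $|T|\ge k/2$. Let $U$ be the identity on $[k]\setminus T$ and the discrete cosine transform on $T$, whose squared entries are at most $2/|T|$. The loss at $e_i$ is $0$ if $\sigma_i=1$, and at least $1-4s/k\ge1/2$ otherwise. Now apply Lemma~\ref{lem:shatter}. The bound for general estimators is proved in Appendix~\ref{app:aux}. \qed

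\subsection{Upper bounds in Theorems~\ref{thm:well} and~\ref{thm:arb}}

Let $D_1,\dots,D_N$ be a maximal family in the class whose loss vectors are pairwise more than $4\eps$ apart in $\ell_\infty$. By Lemma~\ref{lem:chain}, it suffices to bound $N$.

\emph{Dimension reduction.} Let $G\in\RR^{m\times d}$ have independent $N(0,1/m)$ entries, where $m=\lceil Cs\eps^{-2}\log n\rceil$. On a fixed subspace of dimension $r$, the singular values of $G$ lie within $(\sqrt r+u)/\sqrt m$ of $1$ with probability at least $1-2e^{-u^2/2}$ \cite{DS}. Call $G$ \emph{good} for $D$ if $|\|Gv\|^2-\|v\|^2|\le\eps\|v\|^2$ on every subspace spanned by one $x_i$ and at most $s$ atoms of $D$. There are at most $n(k+1)^s$ such subspaces, so $G$ is good for a given $D$ with probability at least $1/2$. In that case $|\ell(Gx_i,GD)-\ell(x_i,D)|\le\eps$ for all $i$.

By averaging, one fixed $G$ is good for at least $N/2$ of the $D_j$. The corresponding matrices $E=GD_j\in\RR^{m\times k}$ have loss vectors $(\ell(Gx_i,E))_i\in[0,2]^n$ that are pairwise more than $2\eps$ apart.

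\emph{Well-conditioned atoms.} Each such $E$ has columns of norm at most $3$, and $\|Ez\|\ge\|z\|/3$ for $s$-sparse $z$. Since $\|Gx_i\|\le4/3$, optimal codes satisfy $\|z\|\le4$, and hence $\|z\|_1\le4\sqrt s$. If corresponding columns of two such matrices are within $\zeta=\eps/(6\sqrt s)$, their losses differ by at most $11\sqrt s\,\zeta<2\eps$. A volume argument gives $N/2\le(1+6/\zeta)^{mk}$, so $\log N\le Cks\,\eps^{-2}\log^2n$.

\emph{Arbitrary atoms.} For $|S|\le s$, $i\le n$ and $t\in\eps\mathbb Z\cap(0,3]$, define
\[
Q_{S,i,t}(E)=\det\operatorname{Gram}(E_S,Gx_i)-t\det\operatorname{Gram}(E_S),
\]
where $E_S$ lists the columns indexed by $S$ and the empty determinant is $1$. If these columns are dependent, then $Q_{S,i,t}=0$. Otherwise $Q_{S,i,t}$ has the sign of $\operatorname{dist}^2(Gx_i,\operatorname{span}E_S)-t$. Thus $\ell(Gx_i,E)<t$ exactly when some $Q_{S,i,t}(E)$ is negative, and our matrices have distinct sign patterns.

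By Warren's theorem \cite[Theorem~6.2.1]{Mat}, $p$ polynomials of degree at most $2s$ in $v\ge2$ variables have at most $(100sp)^v$ sign patterns. Here $v=mk$ and $p\le3n(k+1)^s/\eps$. Hence $\log N\le Cks^2\eps^{-2}\log^2n$. \qed

\subsection{Lower bound in Theorem~\ref{thm:well}}

We store almost $s$ bits in each of many atoms, in error-correcting form. A data point selects an atom and a position. The search over sparse codes then looks for a proof that the selected bit equals $1$. Since $\Oc\subset\Wc_\eta$, Theorem~\ref{thm:orth} covers bounded $s$, so we assume that $s$ is large. We use three published results.

\begin{itemize}
\item \emph{Codes} \cite{Spielman}. For large $m$ there is a systematic code $\mathsf C:\{0,1\}^{m'}\to\{\pm1\}^m$ with $m'\ge cm$ and distance at least $cm$, computed by a circuit of size $O(m)$.
\item \emph{Proofs of proximity} \cite{BS,Dinur}; see also \cite{Mie}. For each $\rho>0$ there are $q\ge1$ and $\kappa>0$ with the following property. Every Boolean circuit of size $S$ has a list of $O(S\log^CS)$ constraints, each on at most $q$ input or auxiliary Boolean variables. An accepted input extends to an assignment satisfying all of them. If an input has relative distance at least $\rho$ from all accepted inputs, then every extension violates at least a $\kappa$ fraction.
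\item \emph{Matrix Chernoff bound} \cite[Theorem~5.1.1]{Tropp}. Independent vectors $h_j\in\RR^p$ with $\|h_j\|^2\le R$ satisfy $\EE\|\sum_jh_jh_j^\top\|\le2\|\sum_j\EE h_jh_j^\top\|+R\log p$.
\end{itemize}

\subsubsection{A constraint system}

Let $m$ be a power of two, and let $\chi_1,\dots,\chi_m\in\{\pm1\}^m$ be the Walsh characters. For $a\in[m]$, $\omega\in\{0,1\}^{m'}$ and $b\in[m']$, define the word
\[
W(a,\omega,b)=\big(\chi_a,\ \chi_a\mathsf C(\omega),\ \chi_b\big)\in\{\pm1\}^{3m},
\]
with coordinatewise multiplication. Distinct words differ in at least $c_0m$ positions, for an absolute $c_0>0$. A circuit of size $O(m\log m)$ accepts exactly the words with $\omega_b=1$. It reads off $a$, $\omega$ and $b$, recomputes the word, and looks up $\omega_b$.

Take the constraints of this circuit for $\rho=c_0/6$, repeating the list if needed so that it has at least $m$ members. For each input variable $v$, add an always-true constraint $\Gamma_v$ on $v$ alone. Finally, pad with always-true constraints on no variables until there are $M:=s-3$ constraints. This can be done with
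\[
m\ge cs/\log^Cs\qquad\text{and}\qquad m\log m\le M.
\]
All variables take values in $\{\pm1\}$.

\subsubsection{The dictionary and the data}

Let the index set $I$ consist of an index $0$, memory indices $j\in[m]$, separate address indices $b\in[m']$, and all pairs $(\Gamma,\alpha)$, where $\alpha$ is a satisfying assignment of the variables of the constraint $\Gamma$.

Let a labeling $\omega_1,\dots,\omega_m\in\{0,1\}^{m'}$ be given. Put
\[
h_j=(\chi_{a_j},\chi_{a_j}\mathsf C(\omega_j),0)\qquad\text{and}\qquad h_b'=(0,0,\chi_b).
\]
If the $a_j$ are independent and uniform, then $\EE h_jh_j^\top\preceq2\,\mathrm{Id}$ and $\|h_j\|^2=2m$. By the matrix Chernoff bound, we can fix the $a_j$ so that $\|\sum_jh_jh_j^\top\|\le Cm\log m\le CM$.

For $z\in\RR^I$ and a variable $v$ of $\Gamma$, let $o_{\Gamma,v}=\sum_\alpha\alpha(v)z_{\Gamma,\alpha}$. Let $\bar o_v$ be the mean of $o_{\Gamma,v}$ over the constraints containing $v$. Define a matrix $H$ by listing the entries of $Hz$:
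\begin{align*}
&\textstyle\sum_\alpha z_{\Gamma,\alpha}-M^{-1/2}z_0&&\text{for each constraint }\Gamma,\\
&o_{\Gamma,v}-\bar o_v&&\text{for each }\Gamma\text{ and each variable }v\text{ of }\Gamma,\\
&\textstyle o_{\Gamma_v,v}-M^{-1/2}\big(\sum_jz_jh_j(v)+\sum_bz_bh'_b(v)\big)&&\text{for each input variable }v.
\end{align*}
Each constraint has at most $q$ variables and $2^q$ assignments. Subtracting means is an orthogonal projection, and the $h_b'$ are orthogonal with squared norm $m\le M$. Together with the choice of the $a_j$, this gives $\|H\|\le C_1$ for an absolute constant $C_1\ge2^{q+1}$.

Set $\vartheta=\eta/C_1$ and
\[
D=\begin{pmatrix}\mathrm{Id}&0\\ \vartheta H&\mathrm{Id}\end{pmatrix}.
\]
This square matrix has size at most $Cs$, and $\|D-\mathrm{Id}\|\le\eta$. The data point for $(j,b)$ is the normalization of $(y,0)$, where
\[
y=\sqrt M\,(e_0+e_j+e_b)+\sum_{(\Gamma,\alpha)}e_{\Gamma,\alpha}.
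\]
It does not depend on the labeling, and $\|y\|^2\le Cs$. Put $t=\|y\|^2-4M$.

\begin{lemma}[Reading a bit]\label{lem:pcp}
If $\omega_{j,b}=1$, then $\ell((y,0),D)\le t$. If $\omega_{j,b}=0$, then $\ell((y,0),D)\ge t+c\vartheta^2m$.
\end{lemma}

\begin{proof}
Write $W=W(a_j,\omega_j,b)=h_j+h_b'$. If $\omega_{j,b}=1$, extend $W$ to a satisfying assignment. Let $S$ consist of $0$, $j$, $b$ and, for each constraint, the pair given by that assignment. Then $|S|=s$ and $Hy_S=0$, so the code $(y_S,0)$ has error $\|y\|^2-\|y_S\|^2=t$.

\emph{Reduction to supports.} Now let $\omega_{j,b}=0$. Take a code $(z,z')$ whose two parts have supports $S$ and $S'$, with $|S|+|S'|\le s$. Let $H'$ be $H$ with the rows in $S'$ deleted. The error is at least
\[
\|y\|^2-\|y_S\|^2+\|y_S-z\|^2+\vartheta^2\|H'z\|^2\ \ge\ \|y\|^2-\|y_S\|^2+\tfrac12\vartheta^2\|H'y_S\|^2,
\]
because $\vartheta\|H'\|\le1$. If $S$ omits one of $0,j,b$, then $\|y_S\|^2\le3M+1$, and the error is at least $t+M-1$. Otherwise $\|y_S\|^2\le4M-|S'|$. Every entry of $Hy_S$ has modulus at most $2^{q+1}\le1/\vartheta$, so restoring the deleted rows changes the last term by at most $|S'|/2$. The error is therefore at least $t+\frac12\vartheta^2F$, where $F=\|Hy_S\|^2$.

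\emph{Soundness.} It remains to show that $F\ge cm$. Call a constraint \emph{faulty} if one of its entries in $Hy_S$ has modulus at least $1$. There are at most $F$ faulty constraints. Assign to each variable $v$ the sign of $\bar o_v$, evaluated at $y_S$, breaking ties arbitrarily.

A non-faulty $\Gamma$ has exactly one pair $(\Gamma,\alpha)$ in $S$, by its first entry. By its entries of the second kind, $\alpha$ agrees with our assignment. If $\Gamma=\Gamma_v$, its third entry gives $\alpha(v)=W(v)$. Hence the assignment violates at most $F$ constraints and differs from $W$ in at most $F$ inputs.

The word $W$ has distance at least $c_0m$ from every accepted input. So either $F\ge c_0m/2$, or the input part of our assignment has relative distance at least $\rho$ from all accepted inputs. In the latter case $F\ge\kappa m$.
\end{proof}

After normalization, Lemma~\ref{lem:pcp} shatters $mm'$ points with margin $c\eta^2m/s$. Since $k\ge Cs$, we can place at least $ck/s$ copies of the construction, with independent labelings, along the diagonal of a $k\times k$ matrix, and complete it with an identity block. The result lies in $\Wc_\eta$. Atoms from other blocks cannot lower the loss of a point, so we shatter at least $ckm^2/s$ points with the same margin. Lemma~\ref{lem:shatter} and $m\ge cs/\log^Cs$ finish the proof. \qed

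\subsection{Lower bound in Theorem~\ref{thm:arb}}

Ill-conditioning lets a dictionary impose exact linear equations on the code. We use them to store about $s$ integers, of about $s$ bits each, in a single atom. Theorem~\ref{thm:orth} covers $s\le4$, so assume $s\ge5$. Put
\[
r=\lfloor(s-1)/2\rfloor,\qquad w=s-1-r,\qquad p=k-2w-3r.
\]
Then $r\ge2$, $p\ge k/2$, and $N:=pwr\ge ks^2/14$.

\subsubsection{The dictionary and the data}

Let $\sigma\in\{0,1\}^{p\times w\times r}$ be a labeling. Define $\theta_j\in\RR^w$ by $\theta_{jl}=\sum_{t=1}^r\sigma_{jlt}2^t$. Choose $\beta_1,\dots,\beta_w\in\RR^w$ with $\beta_{ll}=0$ and with the entries $\beta_{ll'}$, $l\ne l'$, algebraically independent over $\mathbb Q$. Let $g_{-1},g_0,\dots,g_r$ be the vertices of a centered simplex in $\RR^{r+1}$. Up to scaling, their only linear relation is that they sum to zero.

Each atom has a \emph{visible} part, in a space with orthonormal basis $e_0,(e_j)_{j\le p},(e_l')_{l\le w},(e_t'')_{t\le r}$, and a \emph{hidden} part in $\RR^{r+1}\times\RR^w$:
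\begin{center}
\begin{tabular}{llll}
\toprule
atom & range & visible part & hidden part\\
\midrule
$\mathsf m_j$ & $j\le p$ & $e_0+e_j$ & $(g_{-1},-\theta_j)$\\
$\mathsf a_l$ & $l\le w$ & $e_l'$ & $(g_0,\beta_l)$\\
$\mathsf d_{t,\iota}$ & $t\le r$, $\iota\in\{0,1\}$ & $0$ & $(g_t,\iota2^t\mathbf 1)$\\
$\mathsf d_t$ & $t\le r$ & $e_t''$ & $(g_t,2^t\mathbf 1)$\\
$\mathsf f_l$ & $l\le w$ & $0$ & $(0,\ l\text{-th unit vector})$\\
\bottomrule
\end{tabular}
\end{center}
There are $k$ atoms, and the total dimension is $k-r+2\le d$. The atoms other than the $\mathsf f_l$ fall into $r+2$ \emph{classes}, according to the vertex they carry. Collect the visible and hidden parts in matrices $V$ and $H$, and set $D_\lambda=\binom{V}{\lambda H}$. The data points are
\[
x_{jlt}=\tfrac12(e_0+e_j+e_l'+e_t''),
\]
with zero hidden part.

\begin{lemma}[Extracting a bit]\label{lem:bit}
If $\sigma_{jlt}=1$, some $s$-sparse $z$ has $Hz=0$ and $Vz=x_{jlt}$. Conversely, suppose that an $s$-sparse $z$ has $Hz=0$ and that the coordinates of $Vz$ along $e_0,e_j,e_l',e_t''$ are all nonzero. Then $\sigma_{jlt}=1$.
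\end{lemma}

\begin{proof}
Let $\sigma_{jlt}=1$. Give coefficient $1/2$ to $\mathsf m_j$, $\mathsf a_l$, $\mathsf d_t$, and to $\mathsf d_{t',\sigma_{jlt'}}$ for each $t'\ne t$. The simplex component of the hidden sum vanishes, and so does its $l$-th coordinate in $\RR^w$. Cancel the other $w-1$ coordinates using the atoms $\mathsf f_{l'}$, $l'\neq l$. This uses at most $r+2+w-1=s$ atoms, and $Vz=x_{jlt}$.

\emph{Counting equations.} For the converse, let $S$ be the support of $z$ with the atoms $\mathsf f_{l'}$ removed. It contains $\mathsf m_j$, $\mathsf a_l$ and $\mathsf d_t$. The simplex component of $Hz=0$ says that the coefficients have the same sum over every class. This sum is the $e_0$-coordinate of $Vz$, which is nonzero. So $S$ meets every class, and $|S|=r+2+u$ for some $u\ge0$. The space $Z\subset\RR^S$ of vectors with equal class sums has dimension $u+1$.

At most $w-1-u$ of the atoms $\mathsf f_{l'}$ are used, so the set $L$ of indices $l'$ with $\mathsf f_{l'}$ unused has $|L|\ge u+1$. Let $\Lambda_{l'}$ be the functional on $Z$ giving the $l'$-th coordinate of the hidden sum in $\RR^w$. The nonzero vector $z_S\in Z$ satisfies $\Lambda_{l'}=0$ for every $l'\in L$. Impose these equations on $Z$ one at a time, starting with $l$ if $l\in L$.

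\emph{Each equation with $l'\ne l$ lowers the dimension.} Let $\mathbb F$ be the field generated by all entries of the $\beta$'s except $\beta_{ll'}$. The subspace cut out by the earlier equations has a basis over $\mathbb F$. It contains $z_S$, so some basis vector $z'$ has $z'(\mathsf a_l)\ne0$. Then $\Lambda_{l'}(z')\in\beta_{ll'}z'(\mathsf a_l)+\mathbb F$. This is nonzero because $\beta_{ll'}\notin\mathbb F$.

\emph{Conclusion.} The dimension can drop at most $u$ times, since $z_S$ survives. It follows that $l\in L$ and that $\Lambda_l$ vanishes on all of $Z$. Evaluate it at the vector equal to $1$ on $\mathsf m_j$, $\mathsf a_l$, $\mathsf d_t$ and on one atom of $S$ from each remaining class, and $0$ elsewhere. We obtain $\theta_{jl}=\sum_{t'}\iota_{t'}2^{t'}$ with all $\iota_{t'}\in\{0,1\}$ and $\iota_t=1$. Binary expansions are unique, so $\sigma_{jlt}=1$.
\end{proof}

\subsubsection{Proof of the lower bound}

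If $\sigma_{jlt}=1$, then $\ell(x_{jlt},D_\lambda)=0$ for every $\lambda$. If $\sigma_{jlt}=0$, Lemma~\ref{lem:bit} gives $\|x_{jlt}-Vz\|\ge1/2$ for every $s$-sparse $z\in\ker H$.

Now take any $s$-sparse code with error at most $1$, so that $\|Hz\|\le1/\lambda$. Among vectors with the same support, $z$ is within $O(1/\lambda)$ of $\ker H$. The implied constant depends only on $H$, as there are finitely many supports. Thus $\|x_{jlt}-Vz\|\ge1/2-O(1/\lambda)$, and the loss is at least $1/5$ for large $\lambda$. The class $\Ac$ therefore shatters $N\ge ks^2/14$ points with margin $1/5$, and Lemma~\ref{lem:shatter} applies.

For the last claim, let $\mu$ be uniform on these points. The all-ones labeling gives $\Ec=0$. Given $n\le N/2$ samples, label the observed points $1$ and all others $0$. The resulting dictionary has $\Ec_n=0$ and $\Ec\ge1/10$. \qed

\appendix
\section{Auxiliary lower bounds}\label{app:aux}

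\begin{proof}[Proof of Lemma~\ref{lem:shatter}]
Let $\mu$ be uniform on the $N$ points, and let $\delta_i$ be $1/N$ minus the empirical mass of $x_i$. Put $\sigma_i=0$ when $\delta_i>0$ and $\sigma_i=1$ otherwise, and let $\sigma'$ be the complementary labeling. Then
\[
(\Ec-\Ec_n)(D_\sigma)-(\Ec-\Ec_n)(D_{\sigma'})=\sum_i\delta_i\big(\ell(x_i,D_\sigma)-\ell(x_i,D_{\sigma'})\big)\ge\gamma\|\delta\|_1,
\]
so $\Delta_n\ge\frac\gamma2\EE\|\delta\|_1$. If $n\le N$, the unobserved points contribute $(1-1/N)^n\ge1/4$ to $\EE\|\delta\|_1$. If $n\ge N$, the centered binomial variable $X=n\delta_1$ has variance $v\ge n/(2N)\ge1/2$, and $\EE X^4\le v+3v^2\le5v^2$. H\"older's inequality gives $\EE|X|\ge\sqrt{v/5}$, and hence $\EE\|\delta\|_1\ge\sqrt{N/(10n)}$.
\end{proof}

\begin{proof}[Proof of the last claim of Theorem~\ref{thm:orth}]
This is Assouad's method. Let $\eps=\min\{1/2,\sqrt{k/(6n)}\}$. For $\sigma\in\{\pm1\}^k$, give $e_i$ and $e_{k+i}$ the masses $(1+\eps\sigma_i)/(2k)$ and $(1-\eps\sigma_i)/(2k)$. The $k$ heavier axes form an element of $\Oc$ with risk $(1-\eps)/2$.

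Let $P$ be the projector onto the span of $\widehat D$, and put $\phi_i=P_{ii}-P_{k+i,k+i}\in[-1,1]$. Since $\ell(e_a,\widehat D)\ge1-P_{aa}$ and $\operatorname{tr}P\le k$, the excess risk is at least $\frac\eps{2k}\sum_i(1-\sigma_i\phi_i)$. Flipping $\sigma_i$ changes the law of the sample by at most $3n\eps^2/k\le1/2$ in relative entropy, and so by at most $1/2$ in total variation. For uniform $\sigma$ this gives $\EE\sigma_i\phi_i\le1/2$. The average excess risk is therefore at least $\eps/4$.
\end{proof}

\section{Proof of Corollary~\ref{cor:recovery}}

Here constants may depend on $\theta,\tau,\alpha$. We bound the population risk by the threshold relaxation used in \cite{GJL}, keeping the gain from strict convexity.

For $U\in\Oc$, put $Q=U^\top U^\star$ and $T(U)=\tops\big((Q\xi)_i^2:i\le d\big)\le\|\xi\|^2$. With $v=\EE\xi_1^2$, we have
\[
\Big|1-\Ec(U)-\frac{\EE T(U)}{vd}\Big|\le\EE\Big|1-\frac{\|\xi\|^2}{vd}\Big|\le Cd^{-1/2}.
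\]
Write $\xi_a=\sqrt{\Lambda_a}\,g_a$, with independent $\Lambda_a\in\{\tau^2,1+\tau^2\}$ and standard Gaussians $g_a$. Choose $t>0$ with $\PP(\xi_1^2>t)=\alpha$, and set $f(\lambda)=\EE(\lambda g_1^2-t)_+$. Since $f''$ is continuous and positive on $[\tau^2,1+\tau^2]$, the function $f(\lambda)-c\lambda^2$ is convex there for some $c>0$.

Given the $\Lambda_a$, the coordinate $(Q\xi)_i$ is Gaussian with variance $\sum_aQ_{ia}^2\Lambda_a$. By \eqref{eq:top} and Jensen's inequality,
\[
\EE T(U)\le st+\sum_i\EE f\Big(\sum_aQ_{ia}^2\Lambda_a\Big)\le st+d\,\EE f(\Lambda_1)-c\operatorname{Var}(\Lambda_1)\sum_i\Big(1-\sum_aQ_{ia}^4\Big).
\]
For $U=U^\star$, let $J$ count the indices with $\xi_a^2>t$, and keep the first $\min\{J,s\}$ of them. Since $\EE\min\{J,s\}\ge\alpha d-\sqrt d$, we get
\[
\EE T(U^\star)\ge(\alpha d-\sqrt d)\,\EE[\xi_1^2\mid\xi_1^2>t]\ge st+d\,\EE f(\Lambda_1)-C\sqrt d .
\]
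As $\sum_aQ_{ia}^4\le\max_aQ_{ia}^2$, these estimates give
\[
\Ec(U)-\Ec(U^\star)\ge\frac cd\sum_i\Big(1-\max_aQ_{ia}^2\Big)-Cd^{-1/2}.
\]
Finally, $\EE\,\Ec(\widehat U)-\Ec(U^\star)\le2\Delta_n(\Oc)$, and Theorem~\ref{thm:orth} completes the proof. \qed

\end{document}
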